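\documentclass[12pt,leqno]{article}

\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks=true,allcolors=blue,linktocpage=true]{hyperref}
\usepackage[alphabetic]{amsrefs}
\usepackage{enumitem}
\usepackage{fullpage}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\vS}{\varSigma}
\newcommand{\Homeo}{\mathrm{LHomeo}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Ray}{\mathrm{Ray}}
\newcommand{\ov}{\overline}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
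\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{A short proof of structural stability for meandering-hyperbolic actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Extending a 1985 theorem of Sullivan, Kapovich, Kim and Lee proved that meandering-hyperbolic group actions are structurally stable under Lipschitz perturbations. We give a short proof of all parts of their theorem. The graph of the conjugacy is obtained in one step, as the largest invariant subset of a tube around the diagonal. The argument works in every proper metric space and shows that the conjugacy is a Lipschitz function of the perturbation. We also reprove their main application, to uniform lattices acting on flag manifolds, with an elementary pursuit argument in place of the higher rank Morse lemma.
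\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{Sul}*{\S9} Sullivan outlined a proof that a group of diffeomorphisms is structurally stable at a compact invariant set $\La$ if it satisfies two axioms. The first, \emph{expansion}, says that every point of $\La$ has a neighborhood which is expanded by some generator. Applying such generators one after another to a point $x\in\La$, one traces out a \emph{ray} for $x$ in the group. The second, \emph{hyperbolicity}, says that all rays for $x$ stay uniformly close together. Kapovich, Kim and Lee \cite{KKL} replaced it by \emph{meandering hyperbolicity}: any two rays for $x$ are joined by a finite sequence of rays, each of which comes uniformly close to the next one infinitely often. Their main theorem is the following, where $\Homeo(M)$ is the group of locally bi-Lipschitz homeomorphisms of $M$.

\begin{theorem}[Theorem~\ref{thm:main}(1)]\label{thm:intro1}
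Let $M$ be a proper metric space, and let $\rho:\Ga\to\Homeo(M)$ be meandering-hyperbolic at a compact invariant set $\La$. Then every action $\rho'$ close enough to $\rho$ in the compact-open Lipschitz topology has a compact invariant set which is equivariantly homeomorphic to $\La$.
\end{theorem}

\noindent The full statement \cite{KKL}*{Theorem~4.4} adds that the conjugacy $\phi$ tends to the identity as $\rho'\to\rho$, and that expansion and uniform meandering hyperbolicity pass to $\rho'$. The purpose of this paper is to give a short, self-contained proof of all of this. Two small improvements come for free: $M$ need not be geodesic, and $\phi$ is a Lipschitz function of $\rho'$ on a whole neighborhood of $\rho$.

Let us explain the idea. In \cite{KKL}, following Sullivan, $\phi(x)$ is the intersection of a sequence of perturbed images of balls along a ray for $x$. One shows that these sets are nested and shrinking, and then proves in turn that $\phi$ is independent of the ray, equivariant, continuous, injective, and continuous in $\rho'$. We start instead from the set
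\[
R=\{(x,y)\in\La\times M\mid d(\rho(g)x,\rho'(g)y)\le r\ \text{ for all }g\in\Ga\},
\]
where $r$ is small. It involves no choices, and it is visibly compact and invariant. So it is the graph of a conjugacy as soon as it projects onto $\La$ and both of its projections are injective. Surjectivity follows from two estimates on the distance between a pair of orbits (Section~\ref{sec:shadow}). A single inequality, which does not involve rays, gives both injectivity statements and the dependence on $\rho'$ (Section~\ref{sec:unique}). The nesting of perturbed balls, the connectedness argument on which it rests, and the comparison of codes of nearby points all disappear.

\medskip
The principal examples in \cite{KKL} also admit a short treatment.

\begin{theorem}[Theorems~\ref{thm:lattice} and~\ref{thm:main}]\label{thm:intro2}
The action of a uniform lattice in a semisimple Lie group $G$ on a flag manifold $G/P$ is uniformly meandering-hyperbolic, and hence structurally stable.
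\end{theorem}

\noindent The proof in \cite{KKL}*{Section~5} uses the higher rank Morse lemma \cite{KLP} to control the shape of rays, and then builds a ray which travels back and forth between two given ones. We keep the last idea, but need no information on the shape of rays. For suitable expansion data, rays are pseudo-orbits of a $1$-Lipschitz self-map of the symmetric space, and a pseudo-orbit which is allowed large errors can always catch one with small errors.

\medskip
The principle behind our proof, that shadowing and expansivity together give stability, is classical; see Walters \cite{Wal}. It was extended to group actions by Chung and Lee \cite{CL} and applied to Lipschitz perturbations of a single homeomorphism by Artigue \cite{Art}. Doucha \cite{Dou} proved shadowing for hyperbolic groups acting on their boundaries, and so recovered the $C^0$-stability theorem of Mann, Manning and Weisman \cite{MMW}. From Sullivan we take the rays and the device of leaving their first term free. From \cite{KKL}*{Section~4.4} we take the observation that infinitely many close encounters of two rays are enough.

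The closest recent work concerns $C^0$-perturbations when $\La=M$. Kim \cite{Kim} constructs a semiconjugacy under a form of uniform meandering hyperbolicity. Nguyen and Weisman \cite{NW} do so under a related condition on finite automata, which they verify for lattices of Euclidean buildings by means of the Morse lemma. Both papers work with nested sets along rays, together with a uniform nesting lemma for pairs of rays. For lattices in real semisimple groups, $C^0$-stability is due to Connell, Islam, Nguyen and Spatzier \cite{CINS}, who use the Weyl chamber flow; our pseudo-orbits can be seen as a discrete version of that flow. Remark~\ref{rem:C0} explains how the set $R$ yields semiconjugacies as well.

\section{Notation and preliminaries}\label{sec:prelim}

Throughout, $(M,d)$ is a proper metric space and $\N_0=\{0,1,2,\ldots\}$. We write $B_t(x)$ for an open ball, and $N_t(A)$ and $\ov N_t(A)$ for the open and closed $t$-neighborhoods of a set $A$. A number $t>0$ is a \emph{Lebesgue number} of an open cover of $A$ if each ball $B_t(x)$ with $x\in A$ lies in a member of the cover.

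Let $\la>1$. A homeomorphism $f$ of $M$ is \emph{$\la$-expanding on $U$} if $d(fx,fy)\ge\la\, d(x,y)$ for all $x,y\in U$. It is \emph{$(\la,U;t)$-expanding} if in addition
\[
B_{\la\eta}(fx)\subset f(B_\eta(x))\quad\text{for every ball }B_\eta(x)\subset U\text{ with }0<\eta\le t.
\]
This property survives when $U$ or $t$ is made smaller. The additional condition costs little, by the following variant of \cite{KKL}*{Lemma~3.3}.

\begin{lemma}\label{lem:balls}
If $f$ is $\la$-expanding on an open set $W$, and $\ov U$ is a compact subset of $W$, then $f$ is $(\la,U;t)$-expanding for all small $t>0$.
\end{lemma}

\begin{proof}
Take $t$ with $N_{\la t}(f(\ov U))\subset f(W)$. For $x\in U$ and $\eta\le t$, each point of $B_{\la\eta}(fx)$ has the form $fw$ with $w\in W$, and $d(x,w)\le d(fx,fw)/\la<\eta$.
\end{proof}

\section{Expansion, rays and meandering hyperbolicity}\label{sec:def}

We recall the definitions of \cite{KKL}*{Section~3}. Let $\rho:\Ga\to\Homeo(M)$ be an action with a non-empty compact invariant set $\La$.

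\begin{definition}[Expansion]\label{def:exp}
An \emph{expansion datum} $\D=(\I,\cU,\vS,\de,L,\la)$ consists of a finite set $\I$, a family $\cU=(U_i)_{i\in\I}$ of open, possibly empty, subsets of $M$, a symmetric generating set $\vS=\{s_i\mid i\in\I\}$ of $\Ga$ (repetitions are allowed), and numbers $\de>0$ and $L\ge\la>1$, such that
\begin{enumerate}[label=(E\arabic*),nosep]
\item $\cU$ covers $\La$ with Lebesgue number $\de$;
\item each $\rho(s_i^{-1})$ is $L$-Lipschitz on $N_\de(\La)$;
\item each $\rho(s_i^{-1})$ is $(\la,U_i;\de)$-expanding.
\end{enumerate}
If such a datum exists, $\rho$ is \emph{expanding at $\La$}. Given a second datum $\D_0=(\I_0,\cU_0,\vS_0,\allowbreak\de_0,L_0,\la_0)$, we write $\D_0\prec\D$ if $\I_0\subset\I$, if $U_{0,i}\subset U_i$ and $s_{0,i}=s_i$ for $i\in\I_0$, and if $\de_0>\de$, $L_0\le L$ and $\la_0\ge\la$.
\end{definition}

\begin{definition}[Rays]\label{def:ray}
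For $x\in\La$ and $0<\eta\le\de$, let $\Ray_x(\D,\eta)$ be the set of sequences $c=(c_k)_{k\in\N_0}$ in $\Ga$ such that $c_0\in\vS$ and, for each $k$, some $i\in\I$ satisfies
\begin{equation}\label{eq:ray}
c_{k+1}=c_ks_i\quad\text{and}\quad B_\eta(\rho(c_k^{-1})x)\subset U_i.
\end{equation}
\end{definition}

\noindent By (E1), every element of $\vS$ is the first term of such a ray. If $\D_0\prec\D$, then
\[
\Ray_x(\D_0,\de_0)\subset\Ray_x(\D_0,\de)\subset\Ray_x(\D,\de).
\]

Write $c\approx^Nc'$ if there are infinite sets $J,J'\subset\N_0$ such that $\{c_k\mid k\in J\}$ and $\{c'_k\mid k\in J'\}$ are at Hausdorff distance at most $N$ in the word metric of $\vS$. The equivalence relation which $\approx^N$ generates on $\Ray_x(\D,\eta)$ is called \emph{$(\D,\eta;N)$-equivalence}.

\begin{definition}[Meandering hyperbolicity]\label{def:mh}
Let $\D_0\prec\D$ be expansion data and $N\ge1$ an integer. The action $\rho$, with the datum $(\D_0\prec\D;N)$, is
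\begin{enumerate}[label=(\alph*),nosep,leftmargin=*]
\item \emph{meandering-hyperbolic at $\La$} if, for each $x\in\La$, any two rays in $\Ray_x(\D_0,\de_0)$ are $(\D,\de;N)$-equivalent;
\item \emph{uniformly meandering-hyperbolic at $\La$} if, for each $x\in\La$ and $0<\eta\le\de$, any two rays in $\Ray_x(\D_0,\eta)$ are $(\D,\eta;N)$-equivalent.
\end{enumerate}
In case (b), which implies (a), we call the datum \emph{uniform}.
\end{definition}

\begin{remark}
In \cite{KKL} it is also assumed that $M$ is geodesic and that no point of $\La$ is isolated in $M$. We use neither assumption. When they hold, $M$ has no isolated points at all, so they also hold for the perturbed set $\La'$ below.
\end{remark}

\section{The stability theorem}\label{sec:proof}

\subsection{Statement of the theorem}

Fix an expansion datum $\D$ for $\rho$. For a compact set $K\subset M$ and $f,h\in\Homeo(M)$, put
\[
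d_{\Lip,K}(f,h)=\sup_{x\in K}d(fx,hx)+\sup_{\substack{x,y\in K\\x\ne y}}\frac{|d(fx,fy)-d(hx,hy)|}{d(x,y)}.
\]
Let $U(\rho;K,\ep)$ be the set of actions $\rho':\Ga\to\Homeo(M)$ with $d_{\Lip,K}(\rho(s),\rho'(s))<\ep$ for all $s\in\vS$. It is a neighborhood of $\rho$ in the \emph{compact-open Lipschitz topology}. We also use the $C^0$-distance
\[
d_K(\rho_1,\rho_2)=\max_{s\in\vS}\,\sup_{y\in K}d(\rho_1(s)y,\rho_2(s)y).
\]

\begin{theorem}\label{thm:main}
Let $\rho:\Ga\to\Homeo(M)$ be meandering-hyperbolic at $\La$ with datum $(\D_0\prec\D;N)$. There are a compact set $K\supset\La$ and a number $\ep=\ep(\D,N)>0$ with the following properties.
\begin{enumerate}[label=\textup{(\arabic*)},nosep,leftmargin=*]
\item For each $\rho'\in U(\rho;K,\ep)$ there are a compact $\rho'$-invariant set $\La'$ and a homeomorphism $\phi=\phi_{\rho'}:\La\to\La'$ with $\phi(\rho(g)x)=\rho'(g)\phi(x)$ for all $g\in\Ga$ and $x\in\La$.
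\item The map $U(\rho;K,\ep)\to C^0(\La,M)$, $\rho'\mapsto\phi_{\rho'}$, sends $\rho$ to the inclusion. It is continuous, and indeed Lipschitz with respect to $d_K$.
\item Each $\rho'\in U(\rho;K,\ep)$ is expanding at $\La'$.
\item If the datum is uniform, each $\rho'\in U(\rho;K,\ep)$ is uniformly meandering-hyperbolic at $\La'$.
\end{enumerate}
\end{theorem}

\subsection{Choice of constants}

Set
\[
K=\ov N_\de(\La),\qquad r=\frac{\de}{2(L+1)^N},\qquad \ep=\Big(1-\frac1\la\Big)\min\{r,1\},
\]
and let $\la'=\la-\ep$ and $L'=L+\ep$. Then
\[
\ep\le r<\de/4,\qquad r/\la+\ep\le r,\qquad \la'>1.
\]
By the definition of $d_{\Lip,K}$, for every $\rho'\in U(\rho;K,\ep)$ and $i\in\I$,
\begin{equation}\label{eq:pert}
\rho'(s_i^{-1})\text{ is $\la'$-expanding on $U_i\cap K$ and $L'$-Lipschitz on $N_\de(\La)$.}
\end{equation}
Fix such a $\rho'$. For a pair $z=(x,y)\in\La\times M$ and $g\in\Ga$ we write
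\[
gz=(\rho(g)x,\rho'(g)y)\qquad\text{and}\qquad|z|=d(x,y).
\]

\subsection{Every orbit is shadowed}\label{sec:shadow}

A short word cannot increase $|z|$ from $r$ to $\de$, while going backwards along a ray brings it down from $\de$ towards $r$:

\begin{lemma}\label{lem:est}
Let $z=(x,y)\in\La\times M$.
\begin{enumerate}[label=\textup{(\alph*)},nosep,leftmargin=*]
\item If $|z|\le r$ and $g$ has word length at most $N$ with respect to $\vS$, then $|gz|<\de$.
\item If $c\in\Ray_x(\D,\de)$ and $|c_n^{-1}z|<\de$, then $|c_k^{-1}z|<r+\la^{k-n}(\de-r)$ for $0\le k\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a pair $w=(u,v)$ has $|w|<\de$, then $v\in N_\de(\La)\subset K$, and so for every $i\in\I$
\begin{equation}\label{eq:step}
|s_iw|\le d(\rho(s_i)u,\rho(s_i)v)+\ep.
\end{equation}

(a) By (E2) the right side is at most $L|w|+r$. Induction on the word length $j\le N$ of $g$ gives $|gz|\le(L+1)^jr<\de$.

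(b) The estimate holds for $k=n$. Assume it for $k+1$, so that $w=(u,v)=c_{k+1}^{-1}z$ has $|w|<\de$. With $i$ as in \eqref{eq:ray}, we have $c_k^{-1}z=s_iw$ and $B_\de(\rho(s_i)u)\subset U_i$. By (E3), the set $\rho(s_i^{-1})U_i$ contains $B_{\la\de}(u)$, hence $u$ and $v$, and $\rho(s_i)$ is $\la^{-1}$-Lipschitz on this set. Thus \eqref{eq:step} gives $|c_k^{-1}z|\le|w|/\la+\ep$. As $r/\la+\ep\le r$, the estimate for $k$ follows.
\end{proof}

\begin{proposition}\label{prop:shadow}
For each $x\in\La$ there is a pair $z=(x,y)$ with $|gz|\le r$ for all $g\in\Ga$.
\end{proposition}

\begin{proof}
Say that $z=(x,y)$ \emph{follows} a ray $c\in\Ray_x(\D,\de)$ if $|c_k^{-1}z|\le r$ for all $k\in\N_0$.

\emph{Step 1. Every ray $c\in\Ray_x(\D,\de)$ is followed by some pair.} Let $z_n=(x,\rho'(c_n)\rho(c_n^{-1})x)$, so that $|c_n^{-1}z_n|=0$. By Lemma~\ref{lem:est}(b), the $z_n$ lie in the compact set $c_0(\La\times K)$, and any accumulation point of $(z_n)$ follows $c$.

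\emph{Step 2. If $z$ follows $c$, and $c\approx^Nc'$ in $\Ray_x(\D,\de)$, then $z$ follows $c'$.} Infinitely many terms $c'_n$ are within word distance $N$ of a term of $c$, and for these $|(c'_n)^{-1}z|<\de$ by Lemma~\ref{lem:est}(a). Now apply Lemma~\ref{lem:est}(b) to $c'$ and let $n\to\infty$.

\emph{Step 3. Conclusion.} Let $Z$ be the set of all pairs $(x,y)$ which follow some ray in $\Ray_x(\D_0,\de_0)$. It projects onto $\La$ by Step~1. Let $z=(x,y)\in Z$ and $s\in\vS_0$. By Step~2 and meandering hyperbolicity, $z$ follows \emph{every} ray in $\Ray_x(\D_0,\de_0)$, in particular a ray $c$ with $c_0=s$. Hence $|s^{-1}z|\le r$. Moreover $s^{-1}z$ follows the ray $(s^{-1}c_{k+1})_{k\in\N_0}\in\Ray_{\rho(s^{-1})x}(\D_0,\de_0)$, so $s^{-1}z\in Z$. Since $\vS_0$ is symmetric and generates $\Ga$, the set $Z$ is invariant, and $|\cdot|\le r$ on $s^{-1}Z=Z$.
\end{proof}

\subsection{Shadows are unique}\label{sec:unique}

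\begin{lemma}\label{lem:compare}
Let $\rho_1,\rho_2\in U(\rho;K,\ep)$, $x\in\La$ and $y_1,y_2\in M$. If $d(\rho(g)x,\rho_j(g)y_j)<\de$ for all $g\in\Ga$ and $j=1,2$, then
\[
d(y_1,y_2)\le\frac{d_K(\rho_1,\rho_2)}{\la'-1}.
\]
\end{lemma}

\begin{proof}
Let $m=\sup_{g\in\Ga}d(\rho_1(g)y_1,\rho_2(g)y_2)\le2\de$. Given $g$, both points $u_j=\rho_j(g)y_j$ lie in $B_\de(\rho(g)x)$, which is contained in some $U_i\cap K$. By \eqref{eq:pert} and the triangle inequality through $\rho_2(s_i^{-1})u_2$,
\[
\la'd(u_1,u_2)\le d\big(\rho_1(s_i^{-1})u_1,\rho_1(s_i^{-1})u_2\big)\le m+d_K(\rho_1,\rho_2).
\]
Taking the supremum over $g$ gives $(\la'-1)m\le d_K(\rho_1,\rho_2)$.
\end{proof}

\subsection{\texorpdfstring{$R$}{R} is the graph of a conjugacy}\label{sec:graph}

The set
\[
R=\{z\in\La\times M\mid|gz|\le r\text{ for all }g\in\Ga\}
\]
is invariant. It is closed in $\La\times K$, hence compact. The projection $R\to\La$ is surjective by Proposition~\ref{prop:shadow}, and injective by Lemma~\ref{lem:compare} with $\rho_1=\rho_2=\rho'$. The projection $R\to M$ is injective too: if $(x,y),(\bar x,y)\in R$, then $d(\rho(g)x,\rho(g)\bar x)\le2r<\de$ for all $g$, and the lemma with $\rho_1=\rho_2=\rho$ gives $x=\bar x$.

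Both projections are therefore equivariant homeomorphisms onto their images. So $R$ is the graph of an equivariant homeomorphism $\phi$ from $\La$ onto a compact $\rho'$-invariant set $\La'$. This proves (1).

If $\rho'=\rho$, then $R$ contains the diagonal of $\La$, so $\phi_\rho$ is the inclusion. Lemma~\ref{lem:compare} with $y_j=\phi_{\rho_j}(x)$ shows that $\rho'\mapsto\phi_{\rho'}$ is $(\la'-1)^{-1}$-Lipschitz. This proves (2).

\subsection{Expansion persists}\label{sec:expand}

For $i\in\I$ put
\[
A_i=\{x\in\La\mid B_\de(x)\subset U_i\}\qquad\text{and}\qquad U'_i=N_{\de/2}(A_i).
\]
The sets $A_i$ cover $\La$. As $d(x,\phi(x))\le r<\de/4$, we have $N_{\de/4}(\La')\subset N_\de(\La)$ and
\begin{equation}\label{eq:cover}
B_{\de/4}(\phi(x))\subset U'_i\quad\text{for all }x\in A_i.
\end{equation}
In view of \eqref{eq:pert}, the tuple $\D'=(\I,(U'_i),\vS,\de',L',\la')$ thus satisfies (E1) and (E2) for $\rho'$ at $\La'$ whenever $\de'\le\de/4$. Furthermore $\rho'(s_i^{-1})$ is $\la'$-expanding on the open set $N_\de(A_i)\subset U_i\cap K$, which contains the compact closure of $U'_i$. By Lemma~\ref{lem:balls}, (E3) holds for all small $\de'$. This proves (3).

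\subsection{Uniform meandering hyperbolicity persists}\label{sec:uniform}

For $i\in\I_0$ put
\[
V_i=\{x\in\La\mid B_t(x)\subset U_{0,i}\text{ for some }t>\de\}\qquad\text{and}\qquad U'_{0,i}=U'_i\setminus\phi(\La\setminus V_i).
\]
The sets $V_i\subset A_i$ are open in $\La$, and they cover $\La$ because $\de_0>\de$. Hence the sets $U'_{0,i}\subset U'_i$ are open, satisfy $U'_{0,i}\cap\La'=\phi(V_i)$, and cover $\La'$. For small $\de'$, it follows from Section~\ref{sec:expand} that $\D'_0=(\I_0,(U'_{0,i}),\vS_0,2\de',L',\la')$ is an expansion datum for $\rho'$ with $\D'_0\prec\D'$.

Let $x\in\La$ and $0<\eta\le\de'$. Since $\phi$ is equivariant, the equality $U'_{0,i}\cap\La'=\phi(V_i)$ and the inclusion \eqref{eq:cover} give, respectively,
\[
\Ray_{\phi(x)}(\D'_0,\eta)\subset\Ray_x(\D_0,\de)\qquad\text{and}\qquad\Ray_x(\D,\de)\subset\Ray_{\phi(x)}(\D',\eta).
\]
If $(\D_0\prec\D;N)$ is uniform, then any two rays in $\Ray_{\phi(x)}(\D'_0,\eta)$ are $(\D,\de;N)$-equivalent by the first inclusion. They are then $(\D',\eta;N)$-equivalent by the second, because $\D$ and $\D'$ have the same word metric. This proves (4) and completes the proof of Theorem~\ref{thm:main}.\qed

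\begin{remark}[$C^0$-perturbations]\label{rem:C0}
Proposition~\ref{prop:shadow} and the injectivity of $R\to M$ hold for any action $\rho'$ by homeomorphisms with $d_K(\rho,\rho')\le\ep$. For such an action, $R$ defines an equivariant continuous surjection from its image $\La'\subset M$ onto $\La$.

Suppose also that $\La=M$, that the datum is uniform, and that $d_K(\rho,\rho')\le(\la-1)t$, where $t=\min\{r,\de_0-\de\}$. Then $\La'=M$. Indeed, given $y\in M$, choose $c_0\in\vS_0$ and then $c_{k+1}=c_ks_{i_k}$ so that $y_k=\rho'(c_k^{-1})y$ satisfies $B_{\de_0}(y_k)\subset U_{0,i_k}$. By (E3) the sets $\rho(c_k)B_t(y_k)$ decrease, so their closures have a common point $x$. Then $c\in\Ray_x(\D_0,\de)$ and $(x,y)$ follows $c$. Uniformity and Step~2 give $(x,y)\in Z\subset R$. This recovers the semiconjugacy of \cite{Kim} for actions as in Definition~\ref{def:mh}(b). (Condition (E2) is not assumed in \cite{Kim}.)
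\end{remark}

\section{Uniform lattices are meandering-hyperbolic}\label{sec:lattice}

Let $G$ be a semisimple Lie group with finite center and finitely many components, and let $X$ be its symmetric space, with base point $o$. Let $M=G/P$ be a flag manifold, that is, the space of simplices of a given type in the Tits building $\partial_\infty X$, with any Riemannian metric. As in \cite{KKL}, the group $G$ is understood to preserve types.

\begin{theorem}\label{thm:lattice}
The action of a uniform lattice $\Ga<G$ on $M$ is uniformly meandering-hyperbolic at $\La=M$.
\end{theorem}

Passing to barycenters, we identify $M$ with an orbit $G\xi_0\subset\partial_\infty X$, where $P$ is the stabilizer of $\xi_0$. We need only the following textbook facts; see \cite{Eber}*{Chapters~1 and~2}.
\begin{enumerate}[label=(S\arabic*),nosep]
\item $X$ is a Hadamard manifold on which $G$ acts properly, transitively and isometrically. The stabilizer of $o$ is transitive on $M$.
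\item The distance between two asymptotic unit speed geodesic rays in $X$ is a non-increasing function of time.
\item Let $a_t=\exp(tH)\in P$ be the transvection by $t$ along the ray $o\xi_0$. Then $\operatorname{ad}H$ is diagonalizable over $\R$, and the Lie algebra of $P$ is the sum of its eigenspaces with non-negative eigenvalues. Consequently the differential of $a_t:M\to M$ at $\xi_0$ tends to $0$ as $t\to+\infty$.
\end{enumerate}

\subsection{Expansion}

Fix $D>0$ such that each point of $X$ is at distance less than $D$ from $\Ga o$. Given $T>0$ and $\xi\in M$, let $f_\xi:X\to X$ move every point a distance $T$ towards $\xi$. This map is $1$-Lipschitz by (S2), and $g\circ f_\xi=f_{g\xi}\circ g$ for $g\in G$.

\begin{lemma}\label{lem:T}
For large $T$ the following holds. If $g\in G$ and $\xi\in M$ satisfy $d_X(go,f_\xi(o))\le4D$, then $g^{-1}$ is $2$-expanding on a neighborhood of $\xi$.
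\end{lemma}

\begin{proof}
Choose $k\in G$ with $ko=o$ and $k\xi_0=\xi$, and write $g=ka_Th$. Since $f_\xi(o)=ka_To$, both $k$ and $h$ move $o$ by at most $4D$. They therefore lie in a compact set independent of $T$, whose elements have uniformly bounded differentials on $M$. Also $h(g^{-1}\xi)=\xi_0$. By (S3), once $T$ is large, the differential of every such $g$ at $g^{-1}\xi$ has norm less than $1/2$. Hence $g$ is $\frac12$-Lipschitz on a small convex ball around $g^{-1}\xi$.
\end{proof}

Fix such a $T$ and let $\vS=\{s\in\Ga\mid d_X(o,so)\le T+4D\}$. This set is finite and symmetric. It generates $\Ga$, as one sees by cutting a geodesic between two points of $\Ga o$ into pieces of length at most $D$. For $s\in\vS$, use Lemmas~\ref{lem:T} and~\ref{lem:balls} to cover the compact set
\[
F_s=\{\xi\in M\mid d_X(so,f_\xi(o))\le4D\}
\]
by finitely many open sets $U_i$, $i\in\I_s$, such that $s^{-1}$ is $(2,U_i;t)$-expanding for small $t$. If $F_s$ is empty, take a single empty set. Let $\I=\bigsqcup_s\I_s$, let $s_i=s$ for $i\in\I_s$, and put
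\[
U_{0,i}=\{\xi\in U_i\mid d_X(s_io,f_\xi(o))<D\}.
\]
These open sets cover $M$, by the choice of $D$. Let $L\ge2$ be a Lipschitz constant for all $s\in\vS$. Choose $\de>0$ so that $2\de$ can serve as $t$ for every $i$, and is a Lebesgue number of the cover $(U_{0,i})$ of $M$ and of each cover $(U_i)_{i\in\I_s}$ of $F_s$. We obtain expansion data
\[
\D_0=(\I,(U_{0,i}),\vS,2\de,L,2)\ \prec\ \D=(\I,(U_i),\vS,\de,L,2).
\]

\subsection{Rays are pseudo-orbits}

Fix $\xi\in M$ and $0<\eta\le\de$. Call a finite or infinite sequence $(g_k)$ in $\Ga$ a \emph{$C$-pseudo-orbit} if $d_X(g_{k+1}o,f_\xi(g_ko))\le C$ at each step. With $s=g_k^{-1}g_{k+1}$ and $\zeta=g_k^{-1}\xi$, this distance equals $d_X(so,f_\zeta(o))$. If it is at most $4D$, then $s\in\vS$ and $\zeta\in F_s$, so $B_\eta(\zeta)\subset U_i$ for some $i\in\I_s$. Comparing with Definition~\ref{def:ray}, we find:
\begin{enumerate}[label=(\roman*),nosep]
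\item every ray in $\Ray_\xi(\D_0,\eta)$ is a $D$-pseudo-orbit;
\item every infinite $4D$-pseudo-orbit with first term in $\vS$ belongs to $\Ray_\xi(\D,\eta)$.
\end{enumerate}

\subsection{Interpolation by pursuit}

\begin{lemma}\label{lem:pursuit}
Let $c$ be an infinite $D$-pseudo-orbit, $g\in\Ga$ and $m\in\N_0$. Then there is a finite $4D$-pseudo-orbit $g=g_m,g_{m+1},\ldots,g_n=c_n$ with $n>m$.
\end{lemma}

\begin{proof}
Suppose $g_k$ has been chosen, and put $\ell_k=d_X(g_ko,c_ko)$ and $p=f_\xi(g_ko)$. As $f_\xi$ is $1$-Lipschitz, $d_X(p,c_{k+1}o)\le\ell_k+D$. If $d_X(p,c_{k+1}o)\le4D$, set $g_{k+1}=c_{k+1}$ and stop. Otherwise move a distance $3D$ from $p$ towards $c_{k+1}o$, and choose $g_{k+1}\in\Ga$ with $g_{k+1}o$ within $D$ of the point reached. Then $d_X(g_{k+1}o,p)\le4D$ and
\[
\ell_{k+1}\le(\ell_k+D)-3D+D=\ell_k-D.
\]
So the process stops after finitely many steps.
\end{proof}

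\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Let $c,c'\in\Ray_\xi(\D_0,\eta)$. By (i), Lemma~\ref{lem:pursuit} applies to both. Starting from $c_0$, use it to catch $c'$, then $c$, then $c'$, and so on, with $m$ tending to infinity. The concatenation $c''$ of these pseudo-orbits lies in $\Ray_\xi(\D,\eta)$ by (ii). It passes through $c_n$ for infinitely many $n$, and likewise through $c'_n$. Hence $c\approx^1c''\approx^1c'$, and $(\D_0\prec\D;1)$ is a uniform datum.
\end{proof}

\begin{bibdiv}
\begin{biblist}[\normalsize]

\bib{Art}{article}{
   author={Artigue, Alfonso},
   title={Lipschitz perturbations of expansive systems},
   date={2014},
   journal={\tt arXiv:1405.7401},
}

\bib{CL}{article}{
   author={Chung, Nhan-Phu},
   author={Lee, Keonhee},
   title={Topological stability and pseudo-orbit tracing property of group actions},
   journal={Proc. Amer. Math. Soc.},
   volume={146},
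   date={2018},
   number={3},
   pages={1047--1057},
}

\bib{CINS}{article}{
   author={Connell, Chris},
   author={Islam, Mitul},
   author={Nguyen, Thang},
   author={Spatzier, Ralf},
   title={Boundary actions of lattices and $C^0$ local semi-rigidity},
   date={2023},
   journal={\tt arXiv:2303.00543},
}

\bib{Dou}{article}{
   author={Doucha, Michal},
   title={Shadowing of actions of hyperbolic groups on their boundaries},
   date={2024},
   journal={\tt arXiv:2405.04905},
}

\bib{Eber}{book}{
   author={Eberlein, Patrick B.},
   title={Geometry of nonpositively curved manifolds},
   series={Chicago Lectures in Mathematics},
   publisher={University of Chicago Press, Chicago, IL},
   date={1996},
}

\bib{KKL}{article}{
   author={Kapovich, Michael},
   author={Kim, Sungwoon},
   author={Lee, Jaejeong},
   title={Structural stability of meandering-hyperbolic group actions},
   journal={J. Inst. Math. Jussieu},
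   volume={23},
   date={2024},
   note={Numbering as in {\tt arXiv:1904.06921}},
}

\bib{KLP}{article}{
   author={Kapovich, Michael},
   author={Leeb, Bernhard},
   author={Porti, Joan},
   title={A Morse lemma for quasigeodesics in symmetric spaces and Euclidean buildings},
   journal={Geom. Topol.},
   volume={22},
   date={2018},
   number={7},
   pages={3827--3923},
}

\bib{Kim}{article}{
   author={Kim, Sungwoon},
   title={Local $C^0$-semi-rigidity of meandering-hyperbolic actions},
   date={2026},
   journal={\tt arXiv:2607.22216},
}

\bib{MMW}{article}{
   author={Mann, Kathryn},
   author={Manning, Jason Fox},
   author={Weisman, Theodore},
   title={Stability of hyperbolic groups acting on their boundaries},
   date={2022},
   journal={\tt arXiv:2206.14914},
}

\bib{NW}{article}{
   author={Nguyen, Thang},
   author={Weisman, Theodore},
   title={Stability for boundary actions of cocompact lattices in Euclidean buildings},
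   date={2026},
   journal={\tt arXiv:2607.14668},
}

\bib{Sul}{article}{
   author={Sullivan, Dennis},
   title={Quasiconformal homeomorphisms and dynamics. II. Structural stability implies hyperbolicity for Kleinian groups},
   journal={Acta Math.},
   volume={155},
   date={1985},
   number={3-4},
   pages={243--260},
}

\bib{Wal}{article}{
   author={Walters, Peter},
   title={On the pseudo-orbit tracing property and its relationship to stability},
   book={
      series={Lecture Notes in Math.},
      volume={668},
      publisher={Springer, Berlin},
   },
   date={1978},
   pages={231--244},
}

\end{biblist}
\end{bibdiv}
\end{document}
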